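\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calV}{{\mathcal V}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{On the completeness of a track of size $2q+1$ in $\PP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{51E22, 51E21}

\begin{abstract}
Van de Voorde and Voloch found a set of $2q+1$ points of $\PP^4$, no four of them coplanar, over every field $\F_q$ in which $3$ is a non-square. Their theorem also asserts that this set cannot be enlarged. We give a short proof of the theorem, without computer calculations, for all such $q\neq 7$. For $q=7$ we show that the set can in fact be enlarged.
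\end{abstract}

\maketitle

\section{Introduction}

This note concerns \emph{tracks} in $\PP^4$ over a finite field, that is, sets of points of which no four are coplanar. They are also called \emph{$4$-general sets}; bounds and examples can be found in \cite{pavese}. A track is \emph{complete} when no point can be adjoined to it, or equivalently, when the planes spanned by its points cover the whole space.

The points of a track of size $n$ are the columns of a parity check matrix of an $[n,n-5]$-code of minimum distance at least $5$, so large tracks give long almost MDS codes \cite{deboer}. Elliptic curves yield tracks with about $q+2\sqrt q$ points (see \cite{giulietti}). Van de Voorde and Voloch \cite{VV} obtained $2q+1$ points by adjoining to the normal rational curve the derivatives of its parametrisation.

According to \cite[Theorem 1.1]{VV}, their set is a complete track whenever $3$ is a non-square. Most of the work lies in the completeness. They attach to a point $(1,a,b,c,d)$ a polynomial of degree $10$ depending on all four parameters, show that it is not a square by elimination in a system of ten equations, and apply the Hasse--Weil bound for $q\geq 89$. The smaller fields are left to a computer.

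That statement needs one correction, since completeness fails for $q=7$. We prove all the rest of it.

\begin{Theorem}
\label{thm:main}
Suppose that $3$ is a non-square in $\F_q$. Then
$$\calT=\{(1,t,t^2,t^3,t^4)\mid t\in \F_q\} \cup \{(0,1,2t,3t^2,4t^3) \mid t\in \F_q\} \cup \{(0,0,0,0,1)\}$$
is a track with $2q+1$ points. It is complete if $q\neq 7$. If $q=7$, the point $(1,0,-1,0,1)$ can be adjoined to it.
\end{Theorem}

\begin{Remark}
The simplification comes from looking first at the planes spanned by the normal rational curve itself. A general point that avoids them gives rise to a permutation of $\F_q$, and two power sums then reduce four parameters to one. We still use the Hasse--Weil bound, but its hypothesis can be read off from two coefficients, and no elimination is needed. What remains of the small fields is Table \ref{tab:small}, which can be checked by hand.
\end{Remark}

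\subsection*{Acknowledgements}
The construction, the description of hyperplanes by quartic polynomials, and the idea of finding a plane through a given point by making a discriminant a square come from \cite{VV}. The power sum argument in Proposition \ref{prop:general} is the method by which Hou \cite{hou}, using a formula of Carlitz, reproved the classification of permutation rational functions of degree three due to Ferraguti and Micheli \cite{FM}. Studying a point through the polynomials it annihilates is Sylvester's method of apolarity. Points that avoid all planes spanned by the normal rational curve correspond to deep holes of projective Reed--Solomon codes \cite{ZWK}, and a classification in the relevant case of redundancy five is given by Fan \cite{fan}. None of these results is assumed below.

\section{Proof of main result}

Throughout, $3$ is a non-square in $\F_q$. Thus $q$ is an odd power of a prime congruent to $\pm5$ modulo $12$. We count $0$ as a square. We identify a vector $L=(x_0,\dots,x_4)$ with the linear form on polynomials of degree at most $4$ given by $L(x^i)=x_i$. The points of $\calT$ are then
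$$N_t\colon f\mapsto f(t),\qquad V_t\colon f\mapsto f'(t),\qquad P_\infty\colon f\mapsto \text{the coefficient of $x^4$ in $f$}.$$
Put $\calN=\{N_t\mid t\in\F_q\}\cup\{P_\infty\}$ and $\calV=\{V_t\mid t\in\F_q\}$. Replacing $L$ by $f\mapsto L(f(\lambda x+\mu))$, where $\lambda\neq0$, is a collineation that fixes $P_\infty$ and takes the points $N_t,V_t$ to $N_{\lambda t+\mu},V_{\lambda t+\mu}$. So we are free to make affine changes of the variable $x$.

\begin{Theorem}
\label{thm:track}
The set $\calT$ is a track.
\end{Theorem}

\begin{proof}
By Vandermonde's determinant, any four points of $\calN$ are independent, and so are any four points of $\calV\cup\{P_\infty\}$. Consider a linear relation, with all coefficients non-zero, among at most four points of $\calT$. It must involve some $V_t$ and some $N_u$. Evaluating at $f=1$ shows that it involves a second point $N_v$.

Suppose that $V_t$ is the only point of $\calV$ involved. Let $f$ be the product of the distinct factors $x-w$, where $w=t$ or $N_w$ is involved. Then $\deg f\leq4$, and $\deg f\le 3$ if $P_\infty$ is involved. So all the other points vanish on $f$, whereas $V_t(f)\neq0$. This is impossible.

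After a change of variable, the relation therefore reads $N_u-N_v=\beta V_1+\gamma V_{-1}$. Evaluating at $x^3-3x$ and $x^4-2x^2$, and dividing by $u-v$, we get
$$u^2+uv+v^2=3,\qquad (u+v)(u^2+v^2-2)=0.$$
If $u+v=0$, then $3=u^2$. Otherwise $u^2+v^2=2$ and $uv=1$, so $u=v$. Both are contradictions.
\end{proof}

Call $L$ \emph{covered} if it is a linear combination of at most three points of $\calT$. We have to show that every $L$ is covered when $q\ne7$. We use two tools.

\begin{Proposition}
\label{prop:split}
Let $m\in\{2,3\}$, and let $g$ be a polynomial of degree $m$ or $m-1$ that splits over $\F_q$ and has no triple root. If $L(x^ig)=0$ for $0\leq i\leq 4-m$, then $L$ is a linear combination of $m$ points of $\calT$.
\end{Proposition}

\begin{proof}
These conditions define a vector space of dimension $m$. It contains $N_u$ for each root $u$ of $g$, also $V_u$ if $u$ is a double root, and $P_\infty$ if $\deg g=m-1$. These $m$ points are independent by Theorem \ref{thm:track}, so they span it.
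\end{proof}

The second tool is the Hasse--Weil bound, in the following form. If $\chi$ is the quadratic character of $\F_q$, and $f\in\F_q[t]$ has degree $2m$ and is not a constant times a square, then
\begin{equation}
\label{eq:weil}
\Big|\sum_{t\in\F_q}\chi(f(t))\Big|\leq 1+(2m-2)\sqrt q.
\end{equation}
For squarefree $f$ this is \cite[Theorem 5.2.3]{stichtenoth} for the curve $y^2=f(t)$, of genus $m-1$. The general case follows, since removing a factor $g^2$ from $f$ changes the sum by at most $\deg g$.

We first dispose of the points in special position.

\begin{Proposition}
\label{prop:special}
Let $q\neq7$. If $x_0=0$ or $x_0x_2=x_1^2$, then $L=(x_0,\dots,x_4)$ is covered.
\end{Proposition}

\begin{proof}
Suppose that $x_0=0$. For $r\neq s$, the span of $V_r,V_s,P_\infty$ contains $L$ exactly when
$$6rs\,x_1-3(r+s)x_2+2x_3=0.$$
If $x_1\neq0$, we translate $x$ to make $x_2=0$. So, unless $x_1=x_2=0$, the equation prescribes just one of $rs$ and $r+s$, and it has a solution with $r\neq s$ because $q\geq5$. If $x_1=x_2=0$, then $L$ is a multiple of $P_\infty$, or a translation makes it a multiple of $(0,0,0,6,0)=V_1+V_{-1}-2V_0$.

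In the remaining case we scale and translate to get $L=(1,0,0,c,d)$. If $4c=u^3$ with $u\in\F_q$, then $L-N_u+uV_{u/2}$ is a multiple of $P_\infty$. This settles the cases $c=0$ and $q=5$, so let $c\neq0$ and $q\geq17$, and put $e=d/c$. For each $t\neq0$, the cubic
$$g=(x-t)\big(x^2+(t-e)x+c/t\big)$$
satisfies $L(g)=L(xg)=0$. By Proposition \ref{prop:split}, it is enough to find $t$ for which $t^2(t-e)^2-4ct$ is a non-zero square. This quartic has a simple root at $0$, so \eqref{eq:weil} applies. If there were no such $t$, we would have $q-4\leq1+2\sqrt q$, which is false for $q\geq17$.
\end{proof}

The next step is the main one.

\begin{Proposition}
\label{prop:general}
Suppose that $L=(1,x_1,\dots,x_4)$ is not covered and that $x_2\neq x_1^2$. Then, after a change of variable, $L=(1,a,3,3a,9)$ for some $a\in\F_q$.
\end{Proposition}

\begin{proof}
As $x_2\neq x_1^2$, there is a monic quadratic $k$ with $L(k)=L(xk)=0$. It is irreducible by Proposition \ref{prop:split} with $m=3$, so we may change variable to make $k=x^2-3$. Then $L=(1,a,3,3a,d)$ for some $a,d$. Put
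$$\beta=\frac{9-d}{3-a^2},\qquad g=xk+\beta(x-a),\qquad R=\frac gk=x+\beta\,\frac{x-a}{x^2-3},$$
so that $L(g)=L(xg)=0$. We must show that $\beta=0$.

If $R(u)=R(v)=r$ for distinct $u,v\in\F_q$, then the cubic $g-rk$ has two distinct roots in $\F_q$. It therefore splits without a triple root, and $L$ is covered by Proposition \ref{prop:split}. Hence $R$ permutes $\F_q$. Since $q>3$, this gives $\sum R=\sum R^2=0$, where all sums are over $x\in\F_q$.

To evaluate these sums, we use the logarithmic derivative of $X^q-X$, and its derivative:
$$\sum\frac1{X-x}=\frac1{X-X^q},\qquad \sum\frac1{(X-x)^2}=\frac1{(X-X^q)^2}.$$
Set $X=\alpha$, where $\alpha^2=3$, so that $\alpha^q=-\alpha$ and $1/(\alpha-x)=-(\alpha+x)/k$. Odd functions of $x$ sum to zero, and we find $\sum1/k=-1/6$ and $\sum(x^2+3)/k^2=1/12$. Consequently $\sum x^2/k=-1/2$ and $\sum x^2/k^2=-1/24$.

Assume that $\beta\neq0$. From $0=\sum R=\beta a/6$ we get $a=0$. Then $0=\sum R^2=-\beta-\beta^2/24$ gives $\beta=-24$, that is, $L=(1,0,3,0,81)$. But
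$$61L-24V_{5/2}=(61,-24,63,-450,3441)$$
vanishes on $h$, $xh$ and $x^2h$, where $h=(3x+23)(11x+3)=33x^2+262x+69$. The characteristic is not $11$ or $61$, since $3$ is a square modulo these primes. So $L$ is covered, by Proposition \ref{prop:split} with $m=2$, a contradiction.
\end{proof}

It remains to treat the points $L=(1,a,3,3a,9)$. Write $b=-4a$, and define
\begin{align*}
Q(t)&=L\big((x-t)^4\big)=t^4+18t^2+9+bt(t^2+3),\\
S(t)&=3Q(t)+t(t^2-3)Q'(t)=4t^6+27(t^2-1)^2+3bt^3(t^2-1).
\end{align*}
Call $t\in\F_q$ \emph{good} if $Q(t)\neq0$ and $Q(t)S(t)$ is a square.

\begin{Proposition}
\label{prop:good}
If there is a good $t$, then $L=(1,a,3,3a,9)$ is covered.
\end{Proposition}

\begin{proof}
Put $y=x-t$, so that $L(y^4)=Q(t)$ and $L(y^3)=-Q'(t)/4$. Note that $L$ vanishes on all multiples of $k=x^2-3=y^2+2ty+k(t)$. Let
$$\rho=tQ'(t)/Q(t),\qquad h=k-4ty-\rho y^2=(1-\rho)y^2-2ty+k(t).$$
Then $L(y^2h)=tQ'(t)-\rho Q(t)=0$ and $(kh)'(t)=0$. So both $L$ and $V_t$ vanish on $y^2h$ and $kh$. As $V_t(yh)=k(t)\neq0$, some $L-\gamma V_t$ vanishes on $yh$ as well, and hence on $h$, $xh$ and $x^2h$. The polynomial $h$ is not constant, since $\rho=0$ when $t=0$. It splits, since its discriminant is $4S(t)/Q(t)$. Now apply Proposition \ref{prop:split} to $L-\gamma V_t$ with $m=2$.
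\end{proof}

\begin{Theorem}
\label{thm:complete}
If $q\neq7$, the track $\calT$ is complete.
\end{Theorem}

\begin{proof}
By Propositions \ref{prop:special}--\ref{prop:good}, we need only cover the points $L=(1,a,3,3a,9)$ for which no $t$ is good. For such a point, $Q(t)S(t)$ is a non-square except at the roots of $Q$. The polynomial $QS$ is not a constant times a square, because its leading coefficient $4$ is a square and its constant term $3^5$ is not. So \eqref{eq:weil} gives $q-4\leq1+8\sqrt q$. Hence $q\leq73$, and $q$ is one of the nine primes in Table \ref{tab:small}.

Let $B$ be the set of $n\in\F_q$ for which $n$ and $6n+1$ are both non-squares. With $n=7\pm b$, we have
$$Q(\pm1)=4n,\qquad S(\pm1)=4,\qquad Q(\pm3)=36n,\qquad S(\pm3)=3\cdot36\,(6n+1).$$
Since none of $\pm1,\pm3$ is good, both $7+b$ and $7-b$ lie in $B\cup\{0\}$. The table lists $B$ and, up to sign, all $b$ with this property. The sign is immaterial, as $Q$ and $S$ are unchanged by $(b,t)\mapsto(-b,-t)$. For $q\neq5$, each of these $b$ has a good $t$, shown in the table. This leaves only $q=5$ and $b=0$, and there $L=N_0+V_2-V_{-2}$.
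\end{proof}

\begin{table}[ht]
\centering
\footnotesize
\begin{tabular}{r|l|l}
$q$ & $B$ & $(b,t,r)$ with $Q(t)S(t)=r^2\neq0$\\ \hline
5 & 2 & $b=0$; no good $t$\\
17 & 5, 6, 10, 12 & no $b$\\
19 & 2, 13, 15, 18 & $(8,6,3)$\\
29 & 3, 10, 12, 14, 21, 26, 27 & $(7,2,3)$\\
31 & 6, 12, 13, 15, 21, 23, 24, 30 & $(8,2,7)$, $(14,2,7)$\\
41 & 3, 11, 13, 14, 24, 26, 29, 30, 35, 38 & $(4,4,9)$, $(7,-2,13)$, $(19,2,14)$\\
43 & 3, 12, 19, 26, 27, 29, 33, 34, 37, 39 & no $b$\\
53 & 3, 5, 12, 14, 18, 21, 22, 23, 26, 30, 32, 39, 41 & $(7,2,11)$, $(19,2,13)$\\
67 & 2, 5, 7, 13, 18, 31, 38, 41, 42, 43, 45, 52, 53, 57, 61, 63 & $(0,2,30)$, $(11,2,30)$, $(31,-2,7)$
\end{tabular}
\medskip
\caption{The values of $b$, up to sign, not settled by $t=\pm1,\pm3$.}
\label{tab:small}
\end{table}

Finally, we show that the excluded field is a true exception. The verification does not depend on the completeness argument above.

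\begin{Proposition}
\label{prop:seven}
If $q=7$, the point $L=(1,0,-1,0,1)$ is not covered.
\end{Proposition}

\begin{proof}
Project $\calT$ from $L$ to the hyperplane $x_0=0$, by sending $N_u$ to $N_u-L$, and drop the coordinate $x_0$. The images of $N_0$ and $P_\infty$ are $(0,1,0,-1)$ and $(0,0,0,1)$. The other thirteen images are the points $(1,\epsilon y_j,j,\epsilon z_j)$, where $\epsilon=\pm1$ and $w_j=(y_j,z_j)$ is as follows.
$$\begin{array}{c|ccccccc}
 &V_0&N_{\pm1}&N_{\pm3}&V_{\pm1}&N_{\pm2}&V_{\pm2}&V_{\pm3}\\ \hline
j&0&1&2&3&4&5&6\\
w_j&(0,0)&(2,0)&(1,1)&(2,4)&(1,3)&(3,3)&(1,4)
\end{array}$$
The fifteen images are distinct, and we must show that no three are collinear.

The line joining the first two images contains no other. If a line through one of them contained two of the thirteen, these would have the same $j\neq0$, and $w_j$ would be a multiple of $(1,-1)$ or $(0,1)$. This does not occur.

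Three collinear points among the thirteen must have distinct indices $j$, and then $\pm w_j=A+jC$ at these indices for some $A,C\in\F_7^2$. So $\delta_{ij}=\det(w_i,w_j)^2/(j-i)^2$ equals $\det(A,C)^2$ for all three pairs of indices. The values of $\delta_{ij}$ are
$$\begin{array}{c|c|c|c|c}
\delta_{ij}&0&1&2&4\\ \hline
ij&01,\dots,06,\ 25&24,\ 26,\ 36,\ 45&13,\ 16,\ 35,\ 46&12,\ 14,\ 15,\ 23,\ 34,\ 56
\end{array}$$
and the only triple with all its pairs in one column is $\{0,2,5\}$. For this triple $A=0$, which requires $w_2/2=\pm w_5/5$. But $w_2/2=(4,4)$ and $w_5/5=(2,2)$.
\end{proof}

\paragraph{\bf Proof of Theorem \ref{thm:main}.}
The $2q+1$ points of $\calT$ are clearly distinct, and they form a track by Theorem \ref{thm:track}. Completeness for $q\neq7$ is Theorem \ref{thm:complete}, and the extension for $q=7$ is Proposition \ref{prop:seven}. \qed

\begin{Remark}
The points left over by Proposition \ref{prop:general} lie on imaginary chords of $\calN$, the lines joining two conjugate points of the curve over $\F_{q^2}$. The point of Proposition \ref{prop:seven} is of this kind: it is $(N_i+N_{-i})/2$ with $i^2=-1$, and a change of variable takes it to the case $b=0$ above. In particular, some separate treatment of small fields is unavoidable.
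\end{Remark}

\end{document}
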